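\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\R}{\mathrm{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\title{A short proof of the local Adams-Riemann-Roch formula in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R\"ossler's canonical isomorphism of determinant line bundles, which uses neither quotient schemes nor the Deligne pairing.
\end{abstract}

\section{Introduction}

This note gives a new proof of a theorem of R\"ossler \cite[Th.~1.1]{R1}, which we first recall.

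Fix a noetherian scheme $S$ on which $2$ is invertible. Let $g:Y\to S$ be a smooth morphism of constant relative dimension $d\geq 1$, which factors through a closed immersion into some $\mathbb{P}^N_S$. Put $\Omega:=\Omega_{Y/S}$. For a vector bundle $F$ on $Y$, let $\lambda(F):=\det\R g_*F$ be the Knudsen-Mumford determinant of its cohomology. Powers of line bundles are tensor powers. We call an isomorphism {\it canonical} if it depends only on the given data, and commutes with isomorphisms of these data and with every base change to a noetherian scheme.

\begin{theor}\label{main}
For every line bundle $L$ on $Y$, there is a canonical isomorphism
\begin{equation}\label{mainis}
\lambda(L)^{2^{2d+2}}\simeq\bigotimes_{i=0}^{2d}\bigotimes_{j=0}^{i}
\lambda\big(L^{2}\otimes\Sym^j\Omega\big)^{2^{2d-i}(-1)^j\binom{i}{j}}.
\end{equation}
\end{theor}

In \cite{R1}, compatibility with base change is subject to a hypothesis (H) on Ducrot's pairing. No such hypothesis is needed here. The condition $d\geq1$ is implicit in \cite{R1} and cannot be dropped, since for $Y=S$ the formula would read $L^4\simeq L^2$.

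For a family of curves, the theorem gives
$$
\lambda(L)^{16}\simeq\lambda(L^2)^{7}\otimes\lambda(L^2\otimes\Omega)^{-4}\otimes\lambda(L^2\otimes\Omega^2).
$$
Taking $L=\cO_Y$ and using Serre duality, one gets Mumford's relation $\lambda(\Omega^2)\simeq\lambda(\Omega)^{13}$.

We now describe the argument. As in \cite{R1}, we blow up the diagonal of $Y\times_SY$ and consider the involution which exchanges the factors. The difficulty is then to trivialise the determinant of the invariant cohomology of a product of $2d+2$ virtual bundles of rank zero, on a scheme of relative dimension $2d$. R\"ossler does this by passing to the quotient by the involution, proving that the quotient map is flat and the quotient smooth, and invoking Ducrot's theory of cube structures \cite{Du}. That theory in turn rests on an induction over relative Cartier divisors.

We replace all of this by one observation. An acyclic complex trivialises its determinant, and {\it if $C$ is acyclic, the trivialisation attached to $C\otimes B$ does not depend on the differential of $B$}. Locally on $S$, we represent our $2d+2$ factors by complexes whose supports are in general position. Their tensor product is acyclic, which gives a trivialisation. But any $2d+1$ of them already have an acyclic tensor product, so the choice of the remaining one is irrelevant. Changing the factors one at a time, we see that no choice matters. The local trivialisations therefore glue and commute with base change. Besides the basic properties of the determinant \cite{KM}, the proof uses only standard facts on projective morphisms and the K\"unneth formula.

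The use of the involution of $Y\times_SY$ to prove Riemann-Roch theorems is due to Nori \cite{No}. The blow-up, the twist by the sign character and the polynomial identity of section \ref{secarr} come from \cite{R1}. Theorem \ref{van} below is an equivariant form of the consequence of \cite{Du} used there, and our contribution is its direct proof. Changing sections in general position one at a time is familiar from the intersection bundles of Deligne \cite{De} and Elkik \cite{El}. Putting two differentials on one graded object is the idea behind Grayson's binary complexes \cite{Gr}. The description of $\psi^2$ by the eigenspaces of a tensor square, which underlies section \ref{secsq}, goes back to Atiyah \cite{At}; see \cite{BMTW} for complexes.

Compatibility with base change is not new in itself. It is asserted in \cite{R2}, the published version of \cite{R1}, and for Ducrot's pairing it is recorded in \cite[Appendix]{BE}. Eriksson and Freixas i Montplet \cite{EF} construct a Riemann-Roch isomorphism for local complete intersection morphisms. Theirs is an isomorphism of $\mathbb{Q}$-line bundles, so it does not give the exponents in (\ref{mainis}). We have not compared our isomorphism with those of \cite{R1} and \cite{EF}.

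The text is organised as follows. Section \ref{secdet} recalls the properties of the determinant and proves the observation above. Section \ref{secvan} contains the trivialisation theorem. In section \ref{secsq} we compute the equivariant determinant of a tensor square, and in section \ref{secarr} we deduce Theorem \ref{main}.

\section{The determinant of an equivariant complex}\label{secdet}

We shall use the following result of Knudsen and Mumford \cite[Ch.~I]{KM}. There is a functor $\det$ from perfect complexes on $S$, with the isomorphisms of the derived category, to graded line bundles. It commutes with base change, and on a bounded complex of vector bundles it is the alternating product of the top exterior powers. A short exact sequence of perfect complexes $0\to W'\to W\to W''\to0$ gives an isomorphism $\det W\simeq\det W'\otimes\det W''$. This isomorphism is natural for quasi-isomorphisms of such sequences and is compatible with exact $3\times3$ diagrams.

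A perfect complex $W$ with an involution splits into eigenspaces $W_+\oplus W_-$, because $2$ is invertible. We put
$$
\delta(W):=\det W_+\otimes(\det W_-)^{-1}.
$$

Let $f:Z\to S$ be flat and projective, and let $\sigma$ be an involution of $Z$ over $S$. Write $\eps$ for the sheaf $\cO_Z$ with the opposite of its natural $\sigma$-action. If $C$ is a bounded complex of equivariant coherent sheaves which are flat over $S$, then $\R f_*C$ is perfect and commutes with base change. Define
$$
\lambda_+(C):=\det(\R f_*C)_+,\qquad
\lambda_\sigma(C):=\delta(\R f_*C)=\lambda_+(C)\otimes\lambda_+(\eps\otimes C)^{-1}.
$$
Both take short exact sequences to tensor products, as one sees by computing $\R f_*$ with canonical flasque resolutions. Note that $\lambda_\sigma(\eps\otimes C)\simeq\lambda_\sigma(C)^{-1}$.

In this section and the next, a {\it complex} is a bounded complex of equivariant vector bundles on $Z$ with equivariant differential. The properties of $\det$ have two consequences.

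\begin{itemize}
\item[(A)] Filtering a complex $C$ by degrees identifies $\lambda_+(C)$ with $\bigotimes_k\lambda_+(C^k[-k])$. Thus $\lambda_+(C)$ depends only on the terms of $C$. By the $3\times3$ property, the isomorphism attached to a short exact sequence of complexes does not depend on the differentials either.
\item[(B)] If $C$ is acyclic, the quasi-isomorphism $0\to C$ gives a generator $\tau(C)$ of $\lambda_+(C)$, which does depend on the differential. It commutes with isomorphisms and with base change. For a short exact sequence $0\to C'\to C\to C''\to0$ of acyclic complexes, we have $\tau(C)=\tau(C')\,\tau(C'')$.
\end{itemize}

The generators $\tau(C)$ lie in graded line bundles of degree $0$, so no sign appears when they are permuted. Whenever other products of determinants have to be arranged in some order, we fix that order once and for all and then forget the grading.

The {\it support} $|C|$ of a complex $C$ is the closed set of points $z\in Z$ at which $C\otimes\kappa(z)$ is not exact. It is empty if and only if $C$ is acyclic, and $|C\otimes B|=|C|\cap|B|$.

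\begin{lemma}\label{key}
Let $C$ be an acyclic complex and let $B$, $B'$ be complexes with the same terms. Then $\tau(C\otimes B)=\tau(C\otimes B')$, and likewise with the factors in the other order.
\end{lemma}

\begin{proof}
Filter $C\otimes B$ by the subcomplexes $C\otimes B^{\geq k}$. The successive quotients $C\otimes B^k[-k]$ are acyclic, so $\tau(C\otimes B)=\prod_k\tau(C\otimes B^k[-k])$ by (B). By (A), the right-hand side does not involve the differential of $B$.
\end{proof}

\section{Trivialisation of a determinant by moving supports}\label{secvan}

We keep $f:Z\to S$ and $\sigma$ as above. Let $D\subseteq Z$ be the fixed locus, that is, the closed set of points $z$ such that $\sigma$ fixes $z$ and acts trivially on $\kappa(z)$.

\begin{theor}\label{van}
Suppose that the fibres of $f$ have dimension at most $m$ and that $D$ contains no generic point of a fibre. Let $M$ be an equivariant vector bundle on $Z$. Let $J$ be an equivariant line bundle such that $\sigma$ acts trivially on the fibres of $J$ along $D$. Then the line bundle
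\begin{equation}\label{err}
\bigotimes_{j=0}^{m+1}\lambda_\sigma(M\otimes J^j)^{(-1)^j\binom{m+1}{j}}
\end{equation}
is canonically trivial.
\end{theor}

The proof requires a definition and two lemmas. Let $E$ be a complex with zero differential. A {\it modification} of $E$ consists of an acyclic complex $N$ and a complex $K$ with the same terms as $E\oplus N$. We denote it simply by $K$. The first lemma says that there are enough modifications.

\begin{lemma}\label{move}
Let $P$ be an equivariant line bundle and let $D_P\subseteq D$ be the closed subset where $\sigma$ acts by $-1$ on the fibre of $P$. Let $s\in S$ and let $\Sigma$ be a finite subset of $Z_s\setminus D_P$. Over a neighbourhood of $s$, the complex $\cO_Z\oplus P[1]$ has a modification whose support does not meet $\Sigma$.
\end{lemma}

\begin{proof}
Supports are closed, so we may replace each point of $\Sigma$ by a closed point of $Z_s\setminus D_P$ in its closure. We may also enlarge $\Sigma$ so that it is stable under $\sigma$. View it as a reduced finite subscheme of $Z_s$.

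Let $A_0$ be a relatively ample line bundle and put $A:=(A_0\otimes\sigma^*A_0)^k$. This bundle is equivariant, and $\sigma$ acts trivially on its fibres along $D$. Both $A|_\Sigma$ and $(A\otimes P)|_\Sigma$ have an invariant section which vanishes nowhere. This is clear on an orbit with two points. At a point where $\sigma$ acts non-trivially on the residue field, it is Hilbert's Theorem 90. The remaining points lie in $D\setminus D_P$, where $\sigma$ acts trivially on both fibres.

For $k$ large, Serre's vanishing theorem lifts these two sections to $Z\times_S\Spec\cO_{S,s}$, and hence over a neighbourhood of $s$. Averaging under $\sigma$ makes the lifts invariant. We obtain equivariant maps $u:A^{-1}\to\cO_Z$ and $v:A^{-1}\to P$ which are isomorphisms at the points of $\Sigma$. Take
$$
K:=\Cone(u)\oplus\Cone(v)[1],\qquad N:=\Cone(\mathrm{id}_{A^{-1}})[1].
$$
Both $K$ and $\cO_Z\oplus P[1]\oplus N$ have the terms $A^{-1}$, $A^{-1}\oplus P$, $\cO_Z$ in degrees $-2,-1,0$, and $|K|$ does not meet $\Sigma$.
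\end{proof}

Now let $E_0,\dots,E_n$ be complexes with zero differential. Let $K_0,\dots,K_n$ be modifications of them, with acyclic complexes $N_0,\dots,N_n$, and suppose that $\bigcap_i|K_i|=\emptyset$. Expanding the tensor product, write
$$
\bigotimes_i(E_i\oplus N_i)=E\oplus N,\qquad\text{where }E:=\bigotimes_iE_i.
$$
Every summand of $N$ has some $N_i$ as a factor, so $N$ is acyclic. The complex $\bigotimes_iK_i$ is also acyclic, and it has the same terms as $E\oplus N$. By (A), we may therefore define a generator $t=t(K_0,\dots,K_n)$ of $\lambda_+(E)$ by
\begin{equation}\label{deft}
\tau\Big(\bigotimes_iK_i\Big)=t\cdot\tau(N).
\end{equation}

\begin{lemma}\label{exch}
If $\bigcap_{j\neq i}|K_j|=\emptyset$, then $t(K_0,\dots,K_n)$ does not depend on the modification $K_i$.
\end{lemma}

\begin{proof}
The isomorphisms which permute the tensor factors do not involve the differentials, so we may suppose that $i=0$. Put $K':=\bigotimes_{j\geq1}K_j$, which is acyclic, and write $\bigotimes_{j\geq1}(E_j\oplus N_j)=E'\oplus N'$ as above. Apply Lemma \ref{key} first to the acyclic factor $K'$ and then to the acyclic factor $N_0$. This gives
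\begin{align*}
\tau(K_0\otimes K')&=\tau(E_0\otimes K')\,\tau(N_0\otimes K')\\
&=\tau(E_0\otimes K')\,\tau\big(N_0\otimes(E'\oplus N')\big).
\end{align*}
On the other hand,
$$
\tau(N)=\tau(E_0\otimes N')\,\tau\big(N_0\otimes(E'\oplus N')\big).
$$
So (\ref{deft}) becomes $\tau(E_0\otimes K')=t\cdot\tau(E_0\otimes N')$, in which neither $K_0$ nor $N_0$ appears.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Take $n=m+1$ and
$$
E_0:=M\otimes(\cO_Z\oplus\eps[1]),\qquad E_1=\dots=E_{m+1}:=\cO_Z\oplus J[1].
$$
By the binomial formula, (\ref{err}) is the line bundle $\lambda_+(E)$.

Let $s\in S$. Say that modifications $K_0,\dots,K_{m+1}$, defined over a neighbourhood of $s$, are {\it in general position at $s$} if
$$
\dim\Big(Z_s\cap\bigcap_{i\in I}|K_i|\Big)\leq m-\#I\qquad\text{for all }I\subseteq\{0,\dots,m+1\},
$$
where a negative bound means that the set is empty. Since $f$ is proper, fibre dimension is upper semicontinuous on $S$ \cite[IV, 13.1.5]{EGA}, so this condition is open in $s$. It is also stable under base change. When it holds, any $m+1$ of the supports have empty intersection over a neighbourhood of $s$. Thus $t(K_0,\dots,K_{m+1})$ is defined there, and Lemma \ref{exch} applies to every index.

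{\it Existence.} Apply Lemma \ref{move} with $P=\eps$, for which $D_P=D$, and tensor with $M$. This gives a $K_0$ whose support avoids the generic points of $Z_s$. For $i\geq1$ we apply the lemma with $P=J$, for which $D_P=\emptyset$. So we may choose $K_1,\dots,K_{m+1}$ in turn, in such a way that $|K_i|$ avoids the generic points of all the intersections of $Z_s$ with some of the previous supports. Intersecting with $|K_i|$ then lowers the dimension of each of these sets that is not empty. Hence the family is in general position at $s$.

{\it Independence of the choices.} Let $(K_i)$ and $(K_i')$ be two families in general position at $s$. Choose modifications $H_1,\dots,H_{m+1}$ of $E_1,\dots,E_{m+1}$ in turn, so that $|H_i|$ avoids the generic points of all the intersections of $Z_s$ with some of the $|K_j|$, the $|K'_j|$ and $|H_1|,\dots,|H_{i-1}|$. Then all the families
$$
(K_0,H_1,\dots,H_i,K_{i+1},\dots,K_{m+1}),\qquad(K'_0,H_1,\dots,H_i,K'_{i+1},\dots,K'_{m+1})
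$$
are in general position at $s$. Changing one entry at a time by Lemma \ref{exch}, we find that near $s$
\begin{align*}
t(K_0,\dots,K_{m+1})&=t(K_0,H_1,\dots,H_{m+1})\\
&=t(K'_0,H_1,\dots,H_{m+1})=t(K'_0,\dots,K'_{m+1}).
\end{align*}

The local generators $t$ therefore glue to a generator of $\lambda_+(E)$ which depends on no choice. A base change, or an isomorphism of the data, carries a family in general position to another such family and preserves (\ref{deft}). So this generator is canonical.
\end{proof}

\begin{rem}
Take $\sigma=\mathrm{id}$ and $E_i=\cO_Z\oplus L_i[1]$ for line bundles $L_0,\dots,L_{m+1}$ with trivial action. The same argument canonically trivialises the determinant of the cohomology of $\bigotimes_i(\cO_Z-L_i)$. This is the statement which \cite[Th.~3.1]{R1} derives from \cite{Du}.
\end{rem}

\section{The determinant of a tensor square}\label{secsq}

Let $V$ be a perfect complex on $S$. Its derived tensor square carries the involution $\sigma(x\otimes y)=(-1)^{\deg x\deg y}\,y\otimes x$.

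\begin{prop}\label{square}
There is a canonical isomorphism $(\det V)^4\simeq\delta(V\otimes V)^2$.
\end{prop}

\begin{proof}
We construct local isomorphisms $(\det V)^2\simeq\delta(V\otimes V)$ which are well defined up to sign. Their squares then glue, so we may ignore signs.

Locally, $V$ is a bounded complex of finite free modules. Choose an ordered homogeneous basis $(e_a)$, with $e_a$ of degree $k_a$. The eigenspaces of $V\otimes V$ have bases made up of the elements
$$
e_a\otimes e_b\pm\sigma(e_a\otimes e_b)\quad(a<b)\qquad\text{and}\qquad 2^{k_a}\,e_a\otimes e_a,
$$
the last of which has eigenvalue $(-1)^{k_a}$. These bases give generators $e$ of $\det V$ and $[e]$ of $\delta(V\otimes V)$. We send $e^2$ to $[e]$. This rule commutes with base change. It remains to see that it is independent of the basis and invariant under isomorphisms in the derived category.

Reordering the basis only changes signs. The group $\prod_k\mathrm{GL}(V^k)$ acts on the two lines by characters defined over $\mathbb{Z}[1/2]$, and such characters are determined by their values on diagonal matrices. Multiplying $e_a$ by a unit $u$ multiplies both $e^2$ and $[e]$ by $u^{2(-1)^{k_a}}$, because the contributions of the pairs $\{a,b\}$ to the two eigenspaces cancel. So the basis does not matter.

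The second point can be checked over a local ring $R$. There, a bounded complex of finite free modules is the direct sum of a minimal complex and of complexes $N=[Rx\to Ry]$ with $\partial x=y$. Moreover, an isomorphism in the derived category between minimal complexes comes from an isomorphism of complexes. So we need only consider an inclusion $V\to V\oplus N$, with $x,y$ appended to the basis of $V$.

The trivialisation of $\det N$ given by acyclicity agrees with the one given by the basis. We must show the same for $\delta$ of the acyclic complex
$$
(V\otimes N\oplus N\otimes V)\oplus(N\otimes N).
$$
Both eigenspaces of the first summand are isomorphic to $V\otimes N$, as complexes with bases, so their contributions cancel. For the second summand, let $k=\deg x$ and $\eta=(-1)^k$. The two eigenspaces are the complexes
\begin{align*}
2^k\,x\otimes x&\ \longmapsto\ \pm2^k\,(x\otimes y+\eta\,y\otimes x)&&\text{in degrees }2k,\ 2k+1,\\
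x\otimes y-\eta\,y\otimes x&\ \longmapsto\ 2^{-k}\,(2^{k+1}\,y\otimes y)&&\text{in degrees }2k+1,\ 2k+2.
\end{align*}
They start in degrees of opposite parity. Hence in both cases the generator of the determinant given by acyclicity is $\pm2^{-k}$ times the one given by the basis, and these factors cancel in $\delta$.
\end{proof}

\section{The Adams-Riemann-Roch isomorphism}\label{secarr}

We now prove Theorem \ref{main}. Let $X:=Y\times_SY$, let $\sigma$ exchange the two factors, and let $\mathcal{I}$ be the ideal of the diagonal. Let $b:Z\to X$ be the blow-up of $\mathcal{I}$, with exceptional divisor $D$, and let $f:Z\to S$ be the structure map.

Since $g$ is smooth, we have $\mathcal{I}^j/\mathcal{I}^{j+1}=\Sym^j\Omega$. So the sheaves $\cO_X/\mathcal{I}^j$ and $\mathcal{I}^j$ are flat over $S$ and commute with base change. It follows that $f$ is flat and projective and that $Z$ commutes with base change. The fibres of $f$ have dimension $2d$, and $D$ meets each of them in a Cartier divisor, so it contains none of their generic points.

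The divisor $D$ is the projective bundle $p:\mathbb{P}(\Omega)\to Y$, and $\cO_Z(-D)|_D=\cO_D(1)$. As $d\geq1$, we have
\begin{equation}\label{proj}
\R p_*\cO_D(j)=\Sym^j\Omega\qquad(j\geq0).
\end{equation}
The natural map $\mathcal{I}^j\to\R b_*\cO_Z(-jD)$ is an isomorphism for large $j$, by Serre's theorems. By (\ref{proj}) and descending induction, it is an isomorphism for all $j\geq0$. In particular $\R b_*\cO_Z=\cO_X$.

The involution lifts to $Z$ and acts by $-1$ on $\mathcal{I}/\mathcal{I}^2$. Hence it is the identity on $D$ and acts by $-1$ on $\cO_D(1)$. It has no fixed point outside $D$. Put
$$
M:=b^*(L\boxtimes L),\qquad J:=\eps\otimes\cO_Z(-D),
$$
so that $\sigma$ acts trivially on $M|_D=p^*L^2$ and on $J|_D$. For $j\geq0$, put
$$
c_j:=\lambda_\sigma(M\otimes J^j),\qquad\ell_j:=\lambda(L^2\otimes\Sym^j\Omega).
$$

The projection formula for $b$ and the K\"unneth formula give an isomorphism $\R f_*M\simeq\R g_*L\otimes\R g_*L$. It is defined by the cup product, so it respects the involutions. Proposition \ref{square} thus yields
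\begin{equation}\label{one}
c_0^2\simeq\lambda(L)^4.
\end{equation}
Next, we have the equivariant exact sequence
$$
0\to\eps\otimes M\otimes J^{j+1}\to M\otimes J^j\to p^*L^2\otimes\cO_D(j)\to0,
$$
where $\sigma$ acts trivially on the last term. Applying $\lambda_\sigma$ and using (\ref{proj}), we get
\begin{equation}\label{two}
c_j\otimes c_{j+1}\simeq\ell_j.
\end{equation}

For a polynomial $P=\sum_ja_jT^j$ with integer coefficients, write $c(P):=\bigotimes_jc_j^{a_j}$ and $\ell(P):=\bigotimes_j\ell_j^{a_j}$. The right-hand side of (\ref{mainis}) is $\ell(Q)$, where
$$
Q:=\sum_{i=0}^{2d}2^{2d-i}(1-T)^i.
$$
We compute
$$
\ell(Q)\stackrel{(a)}{\simeq}c\big((1+T)Q\big)
\stackrel{(b)}{\simeq}c_0^{2^{2d+1}}\otimes c\big((1-T)^{2d+1}\big)^{-1}
\stackrel{(c)}{\simeq}c_0^{2^{2d+1}}
\stackrel{(d)}{\simeq}\lambda(L)^{2^{2d+2}}.
$$
Step (a) is (\ref{two}). Step (b) is the identity $(1+T)Q=2^{2d+1}-(1-T)^{2d+1}$, which holds because $1+T=2-(1-T)$. Step (c) is Theorem \ref{van} with $m=2d$, and step (d) is (\ref{one}). Each of these isomorphisms is canonical, so Theorem \ref{main} is proved. \qed

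\end{document}
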